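# The complete list of Schrödinger potentials exactly solvable through a Heun function and its derivative

Claude

*Autonomous unpublished manuscript*

We determine all potentials of fixed shape and free strength for which the one-dimensional Schrödinger equation is solved by a combination of a Heun function and its derivative with rational coefficients. The coordinate is independent of the energy and the strength, and the degrees of the coefficients are not bounded. Besides the 29 known Heun potentials there are exactly three types, which split into 36 families. In each family the wave function is an elementary factor times a first derivative. The generic members of 31 families are not among the known Heun potentials in any coordinate. Ishkhanyan's two Lambert-W potentials are degenerate members of a single family. The new potentials include explicit singular Lambert-W wells with a free shape parameter, whose spectrum equation we derive.

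## 1. Introduction

A potential is usually called exactly solvable if its strength can be varied, at fixed shape, without losing the solution in known special functions. In the classical examples the wave function contains one hypergeometric function. Some later examples need a combination of two: the inverse square root potential [1], the Lambert-W step [2], and the third Gauss hypergeometric potential with its five-parametric extension [3].

The next level is the Heun class. Potentials whose wave function is a single Heun function times a prefactor were studied by Lemieux and Bose [4] and by Batic, Williams and Nowakowski [5]. Those of free strength form the list of 29 potentials of Ishkhanyan and Krainov [6–8]. We call them *classical*.

The derivative of a Heun function obeys an equation with an additional apparent singularity [9–11], so it can lead outside this list. Ishkhanyan [12] used the derivative of the canonical double-confluent Heun function and found two potentials given by the Lambert function. One of them contains a singular short-range well solvable in confluent hypergeometric functions. Combot [13] classified rational potentials while allowing arbitrary rational combinations of solutions of rigid equations. We know of no such classification for the Heun equations, which are not rigid.

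In this paper we treat all five Heun equations together and allow arbitrary rational combinations. The construction of the potentials is short and extends the derivative method of [1,2,12]. The main work is to prove that nothing else occurs. A strong-coupling limit turns this into a polynomial Pell equation, which we study through divisors on a curve, following an idea that goes back to Abel [14].

## 2. The potentials

In units $\hbar=2m=1$ the Schrödinger equation is

$$\psi_{xx}+\big(E-V_0-gS(x)\big)\psi=0. \tag{1}$$

The shape $S$ is analytic, non-constant, and independent of $E$ and $g$. Primes denote derivatives in a new coordinate $z$.

By a *quartic* (cubic, quadratic) we mean a non-zero polynomial of at most that degree, with the missing zeros placed at $z=\infty$. A factor $z-\infty$ is read as 1. All statements are then invariant under Möbius transformations of $z$.

An equation $u''+f_1u'+f_0u=0$ with rational coefficients has the invariant $J=f_1'/2+f_1^2/4-f_0$. It is of *Heun class* if $JD^2$ is a polynomial of degree at most four for some quartic $D$. This covers the five Heun equations and their reduced forms [11].

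**Definition.** The shape $S$ is *Heun-solvable* in a coordinate $z(x)$, independent of $E$ and $g$, if for all $(E,g)$ in some non-empty open subset of $\mathbb R^2$ or $\mathbb C^2$ the general solution of (1) is

$$\psi=\varphi(z)\,\big[A(z)u+B(z)u'\big]. \tag{2}$$

Here $u$ is the general solution of a Heun class equation, $A$ and $B$ are rational, and $\varphi$ is any analytic prefactor. All of these may depend on $E$ and $g$ in any way. Combinations with higher derivatives of $u$ reduce to (2).

**Theorem 1.** *The shape $S$ is Heun-solvable in $z$ if and only if, after adding a constant to $S$, it has one of the following forms with some quartic $D$.*

*The classical form is*

$$(dx/dz)^2=R/D^2,\qquad S=U/R, \tag{3}$$

*where $R,U$ are quartics and every zero of $R$ is a zero of $D$.*

*In the other three forms $dx=P\,dz/D$ with $P$ quadratic, and $C$ is a polynomial whose zeros, of any multiplicities, are among the zeros of $D$.*

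- **Type I.** *$S=C/P$, with $C$ quadratic.*
- **Type II.** *$P=(z-z_0)(z-z_1)$ with $D(z_1)=0$, and $S=\dfrac{C}{(z-z_0)(z-z_1)^2}$, with $C$ cubic and $C(z_1)\neq0$.*
- **Type III.** *$P=(z-z_0)^2$ with $D(z_0)\ne0$, and $S=\dfrac{C}{(z-z_0)^4}$, with $C$ quartic and $(C/D)'(z_0)=0$.*

*For types I–III and $g\neq0$, put $k^2=V_0-E$ and $M=SP$. The general solution of (1) is*

$$\psi=e^{-kx}\,\frac{D}{M}\,\frac{dv}{dz}, \tag{4}$$

*where $v$ is the general solution of the Heun class equation*

$$v''+\left(\frac{D'}{D}-\frac{M'}{M}-\frac{2kP}{D}\right)v'-\frac{gMP}{D^2}\,v=0. \tag{5}$$

*Proof of sufficiency.* The form (3) is the known list [6–8], for which (1) is itself of Heun class.

For the other types put $v=e^{kx}(\psi_x-k\psi)$. Equation (1) is equivalent to

$$v_x=gSe^{kx}\psi,\qquad (e^{-kx}\psi)_x=e^{-2kx}v .$$

This gives (4), up to a constant factor, and (5).

Place $\infty$ at a generic point. It is then an ordinary point of (5). In all three types $MP$ is a quartic. In types I and II, $M'/M$ has poles only at zeros of $D$, so (5) is of Heun class. In type III the coefficient of $v'$ equals $2/(z-z_0)+O(z-z_0)$ near $z_0$. Hence $J$ is regular at $z_0$, and (5) is again of Heun class. ∎

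Necessity is proved in Section 3.

A *family* is specified by the multiplicities of $D$ and $C$ at the zeros of $D$ and, in type II, by the choice of $z_1$. For types I and II the families are counted by listing these choices. For type III put $z_0=\infty$. The condition then says that the zeros of $C$ and of $D$ have the same sum. This is possible exactly when the two multiplicity vectors coincide or differ in at least three places.

| Heun equation | Multiplicities of $D$ | I | II | III | Multiplicities of $C$ in type III |
|---|---|---|---|---|---|
| general | 1111 | 2 | 3 | 4 | 1111, 3100, 4000, 2200\* |
| single-confluent | 211 | 4 | 6 | 5 | 211, 130, 040, 400\*, 022\* |
| double-confluent | 22 | 2 | 1 | 1 | 22\* |
| bi-confluent | 31 | 3 | 2 | 1 | 31 |
| tri-confluent | 4 | 1 | 0 | 1 | 4\* |

There are 36 families in all. In the five starred ones, $C$ and $D$ are always even about a common centre. Taking this centre as the origin, these five are classical in the coordinate $z^2$.

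**Proposition 2.** *A generic member of each of the other 31 families is not classical in any coordinate.*

*Proof.* Suppose that $S$ has the form (3) and has a pole of order $l$. Let $R$ and $D$ vanish there to orders $j\le4$ and $d\ge1$. Then $S_x^2\sim \mathrm{const}\cdot S^\mu$, where

$$(\mu-2)\,l=j+2-2d\le4. \tag{6}$$

In types I and II, $\mu=6$ at a simple zero of $P$ that is not a zero of $D$. For a classical coordinate, (6) then forces $l=1$ and $j=4$. So $S$ is a Möbius function of that coordinate, and $S_x$ is a rational function of $S$. In particular, $S_x/S^3$ has the same limit at all poles of $S$.

In type II this limit is non-zero at $z_0$ and zero at $z_1$. In type I it equals $-P'D/C^2$ at each zero of $P$. These two values are non-zero and nearly opposite when the zeros are close, so they differ generically.

In type III with $z_0=\infty$, the functions $S$ and $S_x^2=D^2S'^2$ are polynomials of degrees 4 and 14. By Lüroth's theorem they generate the field of rational functions of some polynomial $\zeta(z)$, of degree 1 or 2. Here $\mu=7/2$, so (6) forces $l=2$ in a classical coordinate. Since $\zeta$ is rational in that coordinate, $4/\deg\zeta$ divides $l$. Thus $\deg\zeta=2$, and $C$ and $D$ are even about a common centre. This fails generically in the seven unstarred families. ∎

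## 3. Completeness of the list

### 3.1. Singular points

Absorb $V_0$ into $E$ and put $r=(dx/dz)^2$. Equation (1) becomes

$$\psi''-\frac{r'}{2r}\psi'=Q\psi,\qquad Q=r\,(gS-E), \tag{7}$$

with invariant $Q+r^{1/4}(r^{-1/4})''$. By (2) this invariant is rational for all $(E,g)$ in the open set, so $r$ and $S$ are rational. Comparing Wronskians shows that $\varphi'/\varphi$ is rational. Therefore $u$ is, up to a prefactor, a rational combination of $\psi$ and $\psi'$.

Let $\mathbb F$ be the algebraic closure of the field generated over $\mathbb Q$ by the coefficients of $r$ and $S$. This field is countable, so we can fix a pair $(E,g)$ in the open set that is algebraically independent over $\mathbb F$. All normalizations below are made over $\mathbb F$.

Assign a weight $d_p$ to each point $p$ of the sphere. Put $d_p=0$ if the ratio of two independent solutions is meromorphic at $p$. Otherwise put $d_p=\lceil o_p/2\rceil$, where $o_p$ is the pole order of $J\,dz^2$.

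The transformation (2) preserves these weights. If $u_1/u_2$ is meromorphic, so are the $u_i'/u_i$ and hence $\psi_1/\psi_2$, and conversely. An order $o_p>2$ is determined by the exponential part of the ratio of the two formal solutions, which (2) does not change. Consequently $\sum d_p\le4$.

Every pole of $Q\,dz^2$ has positive weight, and its order is at most $2d_p$:

- A pole of order greater than two has order $o_p$.
- At a double pole the exponent difference is transcendental over $\mathbb F$.
- At a simple pole the exponents are $0$ and $j=1+\frac12\operatorname{ord}_p r$. If $j$ is an integer, the pole comes from $grS$. The Frobenius recursion then gives, as the coefficient of the logarithm, a polynomial of degree exactly $j$ in $g$, which is non-zero.

Let $D$ have a zero of order $d_p$ at each $p$. Then $r=R/D^2$ and $rS=U/D^2$, where $R$ and $U$ have $2\sum d_p-4$ zeros each, counting $\infty$. Since $S$ is not constant, $\sum d_p$ is 3 or 4.

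Call a zero $z_0$ of $R$ *apparent* if $D(z_0)\neq0$. Its exponents are integers, so its order is 2 or 4. The solution with exponent zero is $1+O((z-z_0)^2)$ and has no logarithm. Substituting it into (7) gives

$$U(z_0)=0\quad\text{for order 2},\qquad (U/D)'(z_0)=0\quad\text{for order 4}. \tag{8}$$

Two cases are immediate.

If there is no apparent point, we have the form (3). When $\sum d_p=3$, first multiply $D$ by $z-z_1$ and $R,U$ by $(z-z_1)^2$, where $z_1$ is a zero of $D$.

If $\sum d_p=3$ and $z_0$ is apparent, then $R\propto(z-z_0)^2$. By (8), $S-S(z_1)\propto(z-z_1)/(z-z_0)$ for a zero $z_1$ of $D$. The same multiplication gives type I with $C\propto(z-z_1)^2$.

From now on $\sum d_p=4$ and an apparent point exists. The invariant of the Heun equation is then regular outside the zeros of $D$, so the ratio of two independent solutions has no critical points there.

### 3.2. A lemma on the spectral curve

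Let $K_0$ be the algebraic closure of $\mathbb C(\tau)$, and let $K$ be the field of Puiseux series in $1/\lambda$ over $K_0$. Embed $\mathbb F(E,g)$ in $K$ by

$$g=\lambda^2,\qquad E=\lambda^2\tau .$$

Since $K$ is algebraically closed, any finite system of polynomial equations and inequations over $\mathbb F(E,g)$ that is solvable in $\mathbb C$ is solvable in $K$. This is the precise meaning of our strong-coupling limit.

The polynomial $U-\tau R$ has simple zeros that depend on $\tau$, so it is not a square. Let $\Gamma$ be the smooth model over $K_0$ of the curve

$$y^2=U-\tau R.$$

Call a non-constant function $f$ on $\Gamma$ *admissible* if $f(z,-y)=1/f(z,y)$ and all its zeros and poles lie over zeros of $D$. For $\omega\in\mathbb C\cup\{\infty\}$, let $\operatorname{div}_\omega f$ be the part of its divisor that lies over $S=\omega$.

For finite $\omega$ put

$$Y=\frac{y}{\sqrt{\omega-\tau}},\qquad \Pi_t=\frac{U-tR}{\omega-t}\quad(t\neq\omega),\qquad \Pi_\infty=R.$$

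For $\omega=\infty$ put $Y=y$ and $\Pi_t=U-tR$, with $t$ finite. In both cases $Y^2=\Pi_\tau$.

**Lemma 3.** *Let $f$ be admissible and $\operatorname{div}_\omega f\ne0$. Then $4\operatorname{div}_\omega f$ is the divisor of*

$$\phi=\pm\prod_t\left(\frac{Y-L_t}{Y+L_t}\right)^{m_t},\qquad m_t\in\mathbb Z, \tag{9}$$

*where the finite product runs over constants $t$ for which $\Pi_t=L_t^2$ is the square of a polynomial. Moreover, $\phi$ is a product of integer powers of conjugates of $f$ under $\operatorname{Gal}(K_0/\mathbb C(\tau))$.*

*Proof.* Branch points of $\Gamma$ do not occur in the divisor of $f$. The two points over any other zero $p$ of $D$ are distinguished by the sign of the leading coefficient of $y$. This coefficient is a complex multiple of $\sqrt{S(p)-\tau}$ if $S(p)$ is finite, and a complex number otherwise.

For each finite value $\omega$ of $S$ at a zero of $D$, choose an automorphism $\sigma_\omega$ that changes the sign of $\sqrt{\omega-\tau}$ and fixes the other such roots. Put

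$$f_\omega=f/\sigma_\omega f,\qquad f_\infty=f^2\Big/\prod_{\omega\ne\infty}f_\omega .$$

Then $\operatorname{div}f_\omega=2\operatorname{div}_\omega f$ for every $\omega$. Let $\phi=f_\omega^2$.

An admissible function is determined by its divisor up to sign. In the variables $(z,Y)$ the divisor of $f_\omega$ is Galois invariant, because the leading coefficients of $Y$ at its points are complex numbers. Hence $\phi\in\mathbb C(\tau,z,Y)$. This field equals $\mathbb C(z,Y)$, since $Y^2=\Pi_\tau$ can be solved rationally for $\tau$.

Factor $\phi$ into irreducible polynomials in $z$ and $Y$. Because $\phi(z,-Y)=1/\phi(z,Y)$, no factor is invariant up to a constant under $Y\to-Y$. In particular, every factor involves $Y$.

If $\tau$ were non-constant on the zero curve of a factor, that curve would define a zero or pole of $\phi$ on $\Gamma$ with $z$ transcendental over $\mathbb C$. This is excluded. So $\tau$ equals a constant $t$ on the curve. Here $t\ne\omega$, since $\tau=\omega$ only on lines $z=\text{const}$.

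The factor therefore divides $Y^2-\Pi_t$. As it is not invariant, $\Pi_t=L_t^2$ and the factor is $Y\pm L_t$. This gives (9). ∎

We shall use the following consequence.

**(∗)** *If only $t=\infty$ occurs in (9), then $\omega$ is finite, $R$ is a square, and $S$ takes the value $\omega$ only at zeros of $D$.*

Indeed, in this case $Y^2/L_\infty^2=(S-\tau)/(\omega-\tau)$. So $\phi$ has a zero or a pole over every solution of $S=\omega$.

### 3.3. Types I and II

Write $R=F^2N$, where $F$ carries the apparent zeros and every zero of $N$ is a zero of $D$. By (8), either $U=FG$ with $G$ a polynomial, or $R\propto(z-z_0)^4$ and $U(z_0)\ne0$. Here we treat the first case.

Place $\infty$ at a zero of $D$. Equation (7) is equivalent to

$$D\psi'=F\chi,\qquad D\chi'=\frac{DN'}{2N}\chi+(gG-EFN)\psi .$$

This system is regular outside the zeros of $D$. Up to a prefactor, $u=a\psi+b\chi$ with coprime polynomials $a,b$. Outside the zeros of $D$, the Wronskian of two such functions is a non-vanishing multiple of

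$$\Delta=Fa^2-(gG-EFN)b^2+D(ab'-a'b)+\frac{DN'}{2N}ab .$$

A zero of $\Delta$ there would be a critical point of the ratio of solutions. Hence $\Delta=cZ$, where $c\ne0$ and $Z$ is a monic polynomial whose zeros are zeros of $D$.

Pass to $K$ and scale $(a,\lambda b)$ to have a finite non-zero limit $(a_0,b_0)$ as $\lambda\to\infty$. The last two terms of $\Delta$ vanish in the limit, and

$$Fa_0^2-(G-\tau FN)\,b_0^2=c_0Z. \tag{10}$$

Here $c_0\neq0$, because $U-\tau R$ is not a square. Evaluating (10) at an apparent point gives $G(z_0)b_0(z_0)\ne0$. Also $a_0\ne0$, because $G-\tau FN$ has zeros that depend on $\tau$. Therefore

$$f=\frac{Fa_0+yb_0}{Fa_0-yb_0}$$

is non-constant and equals $-1$ over each apparent point. By (10) it is admissible. Choose $\omega$ with $\operatorname{div}_\omega f\neq0$ and apply Lemma 3.

If $F$ has a simple zero $z_0$, then $U-tR$ has a simple zero there for every finite $t$. So only $t=\infty$ occurs in (9).

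If instead $F\propto(z-z_0)^2$, then $N$ is constant and $\omega$ is finite. At most one finite $t$ gives a square. Indeed, if two polynomials $G-tFN$ were squares of linear ones, the sum and the difference of the latter would both vanish at $z_0$, contradicting $G(z_0)\ne0$.

Over $z_0$, the factor of (9) with $t=\infty$ equals 1. The factor with finite $t$ depends on $\tau$, because there $Y^2/L_t^2=(\omega-t)/(\omega-\tau)$. But $\phi=\pm1$ over $z_0$, since $\phi$ is a product of powers of conjugates of $f$. So again only $t=\infty$ occurs.

By (∗), $R=P^2$, and $S-\omega=(G-\omega FN)/(FN)$ vanishes only at zeros of $D$.

If $\deg F=2$, this is type I. If $\deg F=1$, then $N\propto(z-z_1)^2$ with $D(z_1)=0$. Each zero of the cubic $G-\omega FN$ is either $z_1$ or a solution of $S=\omega$. This is type II, or type I if the cubic vanishes at $z_1$.

### 3.4. Type III

In the remaining case put $z_0=\infty$. After rescaling $E$ and $g$ we have $dx=dz/D$, with $D$ and $S$ monic of degree four. By (8) their $z^3$ coefficients agree, and a translation of $z$ makes both zero.

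If $S$ takes some finite value only at zeros of $D$, we have type III. We assume that it does not and derive a contradiction. This requires one order beyond the limit (10).

**Step 1: linear conditions.** The pair $\psi$, $\chi=\psi_x-gz\psi$ obeys

$$D\psi'=gz\psi+\chi,\qquad D\chi'=\big(g(S-D)-E-g^2z^2\big)\psi-gz\chi .$$

This system is regular outside the zeros of $D$, including at $\infty$. Up to a prefactor, $u=\tilde A\psi+\tilde B\chi$ with coprime polynomials of maximal degree $m$. Write this as $u=a\psi+b\psi_x$. Then

$$\deg b\le m,\qquad \deg(a+gzb)\le m. \tag{11}$$

The Wronskian of $u$ with respect to $x$ is proportional to

$$\Delta=a^2+D(ab'-a'b)-(gS-E)b^2 .$$

As before, $\Delta=cZ$ with $c\ne0$ and $Z=\prod(z-z_i)^{n_i}$, where the $z_i$ are zeros of $D$. The absence of a critical point at $\infty$ gives $\sum n_i=2m+2$.

Pass to $K$ and put $q=S-\tau$. At $z_i$ the Riccati equation $Dh'+h^2=\lambda^2q$ has two formal power series solutions. Their recursion divides only by $2h(z_i)+nD'(z_i)\neq0$. Coefficient by coefficient,

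$$h=\lambda y-\frac{Dq'}{4q}+O(\lambda^{-1}), \tag{12}$$

where $y$ is a local branch of $\sqrt q$. For $\alpha=a+bh$ we have the identity

$$\Delta=\alpha^2-2hb\alpha+D(\alpha b'-\alpha'b).$$

If $n_i>0$, then $b(z_i)\ne0$, and one choice $h=h_i$ makes $\alpha(z_i)=0$. The identity then shows that $\alpha$ and $\Delta$ vanish to the same order. Thus

$$a+bh_i\equiv0 \mod (z-z_i)^{n_i}. \tag{13}$$

Let $p_i\in\Gamma$ be the point over $z_i$ selected by $h_i$.

**Step 2: an obstruction.** The conditions (11) and (13) are linear, with coefficients in $K_0((1/\lambda))$. So they have a solution

$$a=a_0+a_1/\lambda+\dots,\qquad \lambda b=b_0+b_1/\lambda+\dots,\qquad (a_0,b_0)\neq(0,0).$$

By (11), $\deg a_0,\deg a_1\le m+1$, $\deg b_0\le m-1$ and $\deg b_1\le m$. Also, the $z^m$ coefficient of $b_1$ is minus the $z^{m+1}$ coefficient of $a_0$.

By (12) and (13), both functions

$$\Phi=a_0+yb_0,\qquad \Phi_1=a_1+yb_1-\frac{Dq'}{4q}b_0$$

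vanish to order at least $n_i$ at $p_i$. The function $\Phi$ has poles of order at most $m+1$ at the two points at infinity, and no other poles. Since $\sum n_i=2m+2$, these orders are exact and $\Phi$ has no other zeros. In particular, $f=\Phi(z,y)/\Phi(z,-y)$ is admissible.

The form $\Phi_1\,dz/(\Phi y)$ has poles only at infinity and at the four zeros $\zeta$ of $q$.

At infinity, let $\alpha_0$ and $\beta_0$ be the $z^{m+1}$ coefficient of $a_0$ and the $z^{m-1}$ coefficient of $b_0$. Where $y\sim\pm z^2$, we have

$$\Phi\sim(\alpha_0\pm\beta_0)z^{m+1},\qquad \Phi_1\sim\mp(\alpha_0\pm\beta_0)z^{m+2}.$$

So each of the two residues at infinity equals 1.

At $\zeta$ the local coordinate is $y$, and the polar part comes from $-Db_0\,dy/(2y^2\Phi)$. The residue is $\frac12D(\zeta)\beta(\zeta)^2$, where

$$\beta=\frac{b_0}{a_0}=\tfrac12\,\partial_y\log f\,\big|_{y=0}.$$

The residue theorem gives

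$$\sum_{S(\zeta)=\tau}D(\zeta)\,\beta(\zeta)^2=-4. \tag{14}$$

**Step 3: evaluating the obstruction.** By our assumption and (∗), some finite $t$ occurs in (9), so $S-t$ is a square. Such a $t$ is unique, because two squares of non-constant polynomials cannot differ by a non-zero constant. Shifting $S$, we may write

$$S=w^2,\qquad w=z^2-\sigma .$$

All functions (9) now depend only on $z^2$ and $y$. Hence the divisor of $f$ is invariant under $(z,y)\to(-z,y)$. Since $\deg Z$ is even, $Z$ is a polynomial in $w$.

If $Z$ has a non-zero root, then $D$ is even, because the zeros of $D$ sum to zero. Otherwise $Z$ is a power of $z$ and $D(0)=0$. In either case we can write the even part of $D$ as $(w-w_1)(w-w_2)$, with

$$Z=(w-w_1)^{\nu_1}(w-w_2)^{\nu_2},\qquad \nu_1>0.$$

Here $\nu_2=0$ if $w_1=w_2$ or if $D$ is not even.

The function $w+y$ is a coordinate of degree one on the conic $y^2=w^2-\tau$. Comparing divisors gives

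$$f=\text{const}\prod_{i=1}^2\left(\frac{w+y-w_i-\kappa_i}{w+y-w_i+\kappa_i}\right)^{\nu_i},\qquad \kappa_i^2=w_i^2-\tau .$$

At a zero of $q$ we have $w^2=\tau$, so

$$\beta=\frac1{2w}\sum_i\frac{\nu_i\kappa_i}{w-w_i}.$$

The odd part of $D$ cancels in (14), which becomes

$$(\nu_1^2+\nu_2^2)(\tau-w_1w_2)-2\nu_1\nu_2\kappa_1\kappa_2=4\tau. \tag{15}$$

If $\nu_2>0$, then $\kappa_1\kappa_2$ is rational in $\tau$, so $w_2=-w_1$. Then $D=S-w_1^2$, contrary to our assumption.

Thus $\nu_2=0$, and (15) gives $\nu_1=2$ and $w_1w_2=0$. If $w_1=0$, or if $w_2=0$ and $D$ is even, then $S$ vanishes only at zeros of $D$. This is again excluded. The only remaining case is

$$Z=z^4,\qquad m=1,\qquad D=z^4-\sigma z^2+\delta z,\qquad \sigma\delta\ne0 .$$

**Step 4: the last case.** Here the Riccati solution at $z=0$ is $h=\kappa+c_2z^2+c_3z^3+\dots$, with

$$\kappa^2=g\sigma^2-E,\qquad c_2=-\frac{g\sigma}{\kappa+\delta},\qquad c_3=\frac{2\sigma c_2}{2\kappa+3\delta}.$$

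Condition (13) reads $\tilde A+\tilde B(h-gz)=O(z^4)$, with $\tilde A,\tilde B$ linear. Its $z^2$ and $z^3$ coefficients admit a non-zero $\tilde B$ only if $c_2^2+gc_3=0$. This means $2(\kappa+\delta)=2\kappa+3\delta$, that is, $\delta=0$. This contradiction completes the proof of Theorem 1. ∎

## 4. The solution for the Lambert-W potentials

Consider the coordinate of [12],

$$x=z-1-\ln z,\qquad z=-W(-e^{-1-x}),$$

where $W$ is the Lambert function. Here $dx=(z-1)\,dz/z$.

In the form (3) we must have $D\propto z(z-1)$ and $R\propto(z-1)^4$. In the other forms, $P\propto(z-1)(z-b)$ and $D\propto z(z-b)$ for some point $b$, so type III cannot occur. If $b=1$, or if $C(b)=0$ in type I, the shape is classical. Theorem 1 therefore gives the following list.

**Corollary 4.** *Up to additive and multiplicative constants, the shapes that are Heun-solvable in the Lambert coordinate are the classical ones, $U(z)/(z-1)^4$, and*

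$$S=\frac{z^j}{(z-1)(z-b)^n},\qquad n=1,2,\quad 0\le j\le n+1,\quad b\in\mathbb C\cup\{\infty\}. \tag{16}$$

The two potentials of [12] are the cases $j=0$, $n=1$ with $b=0$ and $b=\infty$. In the coordinates of that paper they belong to the single type I family $D=C=z^2$. They are the members for which $P$ has a zero at $\infty$ or at $0$.

Five of the seven cases in (16) give short-range wells on $x>0$, that is, on $0<z<1$:

$$V=-\frac{g\,z^j}{(1-z)(1+\eta z)^n},\qquad g>0,\quad \eta>-1,\quad 1\le j\le n+1. \tag{17}$$

They behave as $-g(1+\eta)^{-n}(2x)^{-1/2}$ near the origin and as $-ge^{-j(x+1)}$ at infinity. The singular well of [12] is the case $j=1$, $\eta=0$.

For every $\eta\neq0$ these wells are not classical. Indeed, $S_x/S^3$ has a non-zero limit at $z=1$ and tends to zero at $z=-1/\eta$, so the argument of Proposition 2 applies.

With $E=-k^2$, equations (4) and (5) become

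$$\psi=z^{k+1-j}e^{-kz}(1+\eta z)^n\,v'(z), \tag{18}$$

$$v''+\left(\frac{1-j+2k}{z}-2k+\frac{n\eta}{1+\eta z}\right)v'+\frac{g\,z^{j-2}(1-z)}{(1+\eta z)^n}\,v=0. \tag{19}$$

For $j=n=1$ and $\eta\ne0$, the variable $\xi=-\eta z$ puts (19) in the canonical single-confluent form

$$v_{\xi\xi}+\left(\frac{2k}{\xi}+\frac1{\xi-1}+\frac{2k}{\eta}\right)v_\xi+\frac{g(\xi+\eta)}{\eta^2\,\xi(\xi-1)}\,v=0 .$$

Other coordinates give elementary potentials. For example, $x=z^2$ and $D=z+b$ give the bi-confluent potentials

$$V=\frac{g}{\sqrt x\,(\sqrt x+b)^n},\qquad n=1,2 .$$

For $n=1$ this interpolates between the inverse square root and Coulomb potentials. Type III contains, for instance, $S=dz/dx=D(z)$ with any polynomial $D$ of degree four.

## 5. Bound states

For $k>0$, equation (19) has a solution

$$v_k=1+\sum_{l\ge j}c_lz^l,\qquad c_j=-\frac{g}{2kj}.$$

The recursion is always solvable, because it divides only by $l(l-j+2k)>0$. The solution continues analytically along $[0,1]$, since $-1/\eta$ lies outside this interval.

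The corresponding function (18) behaves as $z^k\propto e^{-kx}$ at large $x$, so it is the decaying solution. The condition $\psi(0)=0$ gives the exact spectrum equation of the wells (17):

$$v_k'(1)=0,\qquad E=-k^2 .$$

By Bargmann's inequality [15], the number of its positive roots is at most

$$\int_0^\infty x|V|\,dx=g\int_0^1\frac{(z-1-\ln z)\,z^{j-1}}{(1+\eta z)^n}\,dz<\infty .$$

For $j=1$ and $\eta=0$ this is the bound $g/2$ found in [12].

## 6. Discussion

Theorem 1 extends the two potentials of [12] to 36 families and shows that, together with the classical potentials, they exhaust the problem. A rational combination of any degree solves no potential that is not already solved by a single Heun function or by the first derivative (4).

The non-classical potentials share one feature. The differential $dx$ is rational, and the potential takes some finite value $V_0$ only at singular points of the Heun equation. The substitution $\psi_x-k\psi$, built from the free wave at that level, then removes the apparent points without creating new ones.

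The theorem concerns potentials of fixed shape and free strength, in a coordinate that is independent of $E$ and $g$ up to Möbius transformations. It does not cover conditionally solvable potentials with a fixed additional term, other energy-dependent changes of variable, or integral transformations.
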